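\documentclass[11pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}

\title{A rainbow Erd\H{o}s--Stone--Simonovits theorem:\\ colouring templates and the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a graph with $m$ edges, maximum degree $\Delta$ and chromatic number $\chi$, and let $G_1,\dots,G_m$ be graphs on a common set of $n$ vertices. We ask how dense the sparsest $G_i$ must be to force a copy of $H$ that takes one edge from each of them.

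We prove that if $\chi\ge3$ and both $\chi$ and $m/\Delta$ are at least $C\log\Delta$, for an absolute constant $C$, then the critical density is $1-\frac{1}{\chi-1}+O(\chi^{-3})$. If $H$ is also colour-critical, then for large $n$ the threshold is exactly the Tur\'an number, with a unique extremal configuration. Both hypotheses are best possible up to a factor $O((\log\log\Delta)^2)$. Outside this range the classical theory can fail completely: the critical density of $K_{t,t}$ is $1-\Theta\bigl((\log\log t)^2/\log t\bigr)$.
\end{abstract}

{\small\textbf{Keywords:} extremal graph theory, rainbow subgraphs, colouring templates, Erd\H{o}s--Stone theorem}

\section{Introduction}
The Erd\H{o}s--Stone--Simonovits theorem~\cite{ESi,ESt} accounts for the extremal density of every graph by a single parameter: the edge density needed to force a copy of $H$ is $1-1/(\chi(H)-1)$. Simonovits~\cite{Si} gave an exact form for \emph{colour-critical} graphs, those having an edge whose deletion lowers the chromatic number. If $H$ is such a graph, $\chi(H)=r+1\ge 3$ and $n$ is large, then the unique largest $H$-free graph on $n$ vertices is the $r$-partite Tur\'an graph $T_r(n)$. We write $t_r(n)$ for its number of edges.

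This paper is about what remains of these two theorems when each edge of $H$ has to come from a different host graph. We use the terminology of Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR}.

\begin{definition}[Templates, rainbow copies]
An $m$-colouring template on a set $V$ is a tuple $\G=(G_1,\dots,G_m)$ of graphs on $V$, called its colour classes. A rainbow copy of $H$ in $\G$ is a copy of $H$ on $V$ whose edges can be assigned distinct colours so that an edge assigned colour $i$ belongs to $G_i$.
\end{definition}

\begin{definition}[Rainbow Tur\'an number and density]
Let $H$ have $m$ edges. We write $\ex^*(n,H)$ for the maximum of $\min_i e(G_i)$ over all $n$-vertex $m$-colouring templates with no rainbow copy of $H$, and set $\pi^*(H):=\lim_{n\to\infty}\ex^*(n,H)/\binom n2$.
\end{definition}

\noindent The limit exists by a theorem of Im, Kim, Lee and Seo~\cite{IKLS}. Taking all colour classes equal shows that $\pi^*(H)\ge 1-1/(\chi(H)-1)$. This inequality is strict already for the triangle, as was shown in~\cite{ADGMS} in answer to a question of Diwan and Mubayi~\cite{DM}.

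\begin{theorem}[Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano, \v{S}\'amal]
We have $\pi^*(K_3)=\frac{52-4\sqrt7}{81}>\frac12$.
\end{theorem}

\noindent Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR} went on to find all triples of densities that force a rainbow triangle. Few other values of $\pi^*$ are known. The path with three edges has density $1/4$, by work of Babi\'nski and Grzesik~\cite{BG}, and the star with $m$ edges has density $(1-1/m)^2$, the largest among trees of that size~\cite{IKLS}. For the path with four edges there is only a conjecture, due to Antoniuk, Grzesik, Prorok and Ruci\'nski~\cite{AGPR}.

More is known when there are spare colours, because it may then be enough to bound $\sum_i e(G_i)$. Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} solved that problem for cliques and for $3$-chromatic colour-critical graphs. Chakraborti, Kim, Lee, Liu and Seo~\cite{CKLLS} extended the solution to many more colour-critical graphs, and Li, Ma and Zheng~\cite{LMZ} treated the remaining ones when there are about $2m$ or more colours. With exactly $m$ colours the sum is of little help, since $m-1$ colour classes may be complete if the last one is empty. In another direction, Lamaison, M\"uyesser and Tait~\cite{LMT} proved a theorem of Erd\H{o}s--Stone type in which the colouring of $H$ is prescribed in advance.

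Both~\cite{ADGMS} and~\cite{FMR} ask what happens for larger cliques, and~\cite{FMR} also raises the case of other graphs. The general problem behind these questions is the following.

\begin{problem}\label{prob}
For which graphs $H$ is $\pi^*(H)$ governed by $\chi(H)$? For which are $m$ identical Tur\'an graphs extremal?
\end{problem}

\noindent The main obstruction we find is that a colour class can be very dense and still avoid all the edges that a copy of $H$ is able to use. The next construction extends the one for stars in~\cite{IKLS}.

\begin{construction}[$\mathbf{D}(\Gamma,q)$-templates]\label{con}
Let $\Gamma$ be a graph. For each set $S$ of $q$ of its vertices, let $\Gamma_S$ be obtained from $\Gamma$ by deleting every edge that meets $S$. Form $m$ colour classes by using each $\Gamma_S$ as nearly equally often as possible, and let $\mathbf{D}(\Gamma,q)$ be a balanced $n$-vertex blow-up of this template.
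\end{construction}

\subsection{Results}
Our main result says that both classical theorems survive, the first with a small error term and the second exactly, once the chromatic number is logarithmic in the maximum degree and no vertex carries too large a share of the edges.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $H$ be a graph with $m$ edges, maximum degree $\Delta$ and chromatic number $\chi=r+1\ge3$, and suppose that
\begin{equation}\label{eq:hyp}
\chi\ge C\log\Delta\qquad\text{and}\qquad m/\Delta\ge C\log\Delta .
\end{equation}
\begin{enumerate}[(a)]
\item We have $\displaystyle 1-\frac1{\chi-1}\le\pi^*(H)\le 1-\frac1{\chi-1}+\frac{C}{\chi^3}$.
\item If $H$ is colour-critical and $n$ is sufficiently large, then $\ex^*(n,H)=t_r(n)$. Moreover, an $n$-vertex $m$-colouring template with $e(G_i)\ge t_r(n)$ for all $i$ contains a rainbow copy of $H$ unless $G_1=\dots=G_m\cong T_r(n)$.
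\end{enumerate}
\end{theorem}

\noindent Consecutive Tur\'an densities differ by about $\chi^{-2}$, so the error in (a) is of smaller order than the gap between them. Condition~\eqref{eq:hyp} holds for almost all graphs. It also holds for every $\Delta$-regular graph with $\chi\ge 2C\log\Delta$, whatever its order and girth, since then $m/\Delta\ge\chi/2$. Part (b) includes all sufficiently large cliques as a special case.

Next we show that the logarithm in the first hypothesis is needed.

\begin{theorem}\label{thm:below}
\begin{enumerate}[(a)]
\item If $m$ is sufficiently large, then every complete multipartite graph $H$ with $m$ edges satisfies $\pi^*(H)\ge 1-300(\log\log m)^2/\log m$.
\item As $t\to\infty$ we have $\pi^*(K_{t,t})=1-\Theta\bigl((\log\log t)^2/\log t\bigr)$.
\end{enumerate}
\end{theorem}

\noindent Thus blowing up a fixed clique, which does not change its Tur\'an density, drives its rainbow density to $1$. Now take $H$ to be the join of $K_{t,t}$ and $K_{r-1}$, where $r=\lfloor c\log t/(\log\log t)^2\rfloor$, $c>0$ is a small constant and $t$ is large. This graph is colour-critical and satisfies the second hypothesis in~\eqref{eq:hyp}, but part (a) gives $\pi^*(H)\ge1-1/(2r)$. Both parts of Theorem~\ref{thm:main} therefore fail for it. This locates the threshold in Problem~\ref{prob} at $\chi=(\log\Delta)^{1+o(1)}$.

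The second hypothesis is nearly sharp as well, and the error term cannot be omitted.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}[(a)]
\item Let $t$ be large, $r=\lfloor(\log t)^2\rfloor$ and $q=\lfloor\log t/(5\log\log t)\rfloor$. The disjoint union $H$ of $K_{q,t}$ and $K_{r+1}$, which is colour-critical with $\Delta=t$ and $m/\Delta\ge q$, satisfies $\pi^*(H)\ge1-(\log t)^{-3}$.
\item If $r,t\ge2$ and $H$ is the complete $(r+1)$-partite graph with parts of size $t$, then $\pi^*(H)\ge 1-\frac1r+\frac1{4r^6}$.
\end{enumerate}
\end{proposition}

\subsection{Further remarks and open problems}
\noindent\textbf{The exact threshold:} a factor of order $(\log\log\Delta)^2$ separates Theorems~\ref{thm:main} and~\ref{thm:below}. As Construction~\ref{con} gives the right order for $K_{t,t}$, it may well mark the true boundary.
\begin{question}
Does Theorem~\ref{thm:main} hold for large $\Delta$ under the hypotheses $\chi\ge C\log\Delta/(\log\log\Delta)^2$ and $m/\Delta\ge C\log\Delta/\log\chi$?
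\end{question}

\noindent\textbf{The error term:} the largest possible error in Theorem~\ref{thm:main}(a) has order between $\chi^{-6}$ and $\chi^{-3}$. We do not know the right exponent, or which graphs that are not colour-critical have no error at all.

\medskip
\noindent\textbf{Small graphs:} our constant $C$ is enormous, and the proof gives nothing for a specific small graph.

\subsection{Notation}
Logarithms are natural and $[k]:=\{1,\dots,k\}$. For $X\subseteq V(H)$, let $d(X)$ be the sum of the degrees in $H$ of the vertices of $X$. Templates have $m=e(H)$ colours and, unless stated otherwise, a vertex set $V$ of size $n$. A pair $xy$ \emph{carries} colour $i$ if $xy\in G_i$, and $w(x,y)$ is the number of colours it carries. We allow $x=y$, in which case $w(x,y)=0$. Put
\[
b_i(x,y):=\mathbf 1[xy\notin G_i],\qquad b:=\frac1m\sum_{i=1}^m b_i=1-\frac wm .
\]
For a function $f$ on $V\times V$ and non-empty $A,B\subseteq V$, we write $f(A,B)$ for the \emph{average} of $f$ over $A\times B$, and $f(x,B):=f(\{x\},B)$. For instance, $b_i(V,V)=1-2e(G_i)/n^2$.

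\section{Critical colour densities for general graphs}
\subsection{Preliminary remarks}
A \emph{rainbow map} is a map $\phi:V(H)\to V$, not necessarily injective, for which the edges $uv$ of $H$ can be assigned distinct colours carried by their images $\phi(u)\phi(v)$. A rainbow copy of $H$ in a blow-up of $\G$ projects to a rainbow map into $\G$. The next lemma is a converse. The case $Y=\emptyset$ is essentially the reduction to homomorphisms in~\cite{IKLS}.

\begin{lemma}\label{lem:removal}
Fix $H$ and $\nu>0$, and let $n$ be sufficiently large. Let $\G$ contain no rainbow copy of $H$, and let $Y\subseteq V$ have size at most $2$. By deleting at most $\nu n^2$ edges in total, none of which meets $Y$, one can obtain a template with no rainbow map $\phi$ satisfying $|\phi^{-1}(y)|\le1$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Divide $V\setminus Y$ into at most $4^m$ types according to the colours carried by the pairs to each vertex of $Y$. Apply the multicolour regularity lemma (see~\cite{KoSi}), with sufficiently small regularity parameter and sufficiently many clusters, so that each cluster lies within one type. Within $V\setminus Y$, delete the edges that meet the exceptional set, lie in a cluster, or lie in a pair of clusters that is irregular in some colour. For each $i$, also delete the edges of $G_i$ in pairs of clusters where $G_i$ has density below $\nu/m$. At most $\nu n^2$ edges are deleted.

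Suppose that a map $\phi$ as in the statement remains. Every edge of $H$ whose image avoids $Y$ is sent to a pair of clusters that is regular and dense in the colour assigned to it. By the counting lemma we can replace the images $\phi(v)\notin Y$ by distinct vertices of the same clusters, so that all these edges still carry their assigned colours in $\G$. Edges whose images meet $Y$ keep their colours because types are preserved. This gives a rainbow copy of $H$, a contradiction.
\end{proof}

Passing to a small subset could destroy a colour class, so we need a way to control degrees that keeps track of how many vertices survive.

\begin{lemma}\label{lem:clean}
Let $f:S\times S\to[0,1]$ be symmetric and let $\mu>f(S,S)$. There is a non-empty $A\subseteq S$ with
\[
|A|^2\bigl(\mu-f(A,A)\bigr)\ge|S|^2\bigl(\mu-f(S,S)\bigr)\qquad\text{and}\qquad f(x,A)\le\mu+1/|A|\ \text{ for all }x\in A.
\]
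\end{lemma}
\begin{proof}
Choose $A$ to maximise $\Phi(A):=\mu|A|^2-\sum_{x,y\in A}f(x,y)$. Then $\Phi(A)\ge\Phi(S)>0$, and for $x\in A$ we have $0\le\Phi(A)-\Phi(A\setminus\{x\})\le2\mu|A|-2|A|f(x,A)+1$.
\end{proof}

We shall use two further known results.

\begin{theorem}[F\"uredi~\cite{Fu}]\label{thm:furedi}
A $K_{r+1}$-free graph with $N$ vertices and $t_r(N)-z$ edges can be made $r$-partite by deleting at most $z$ edges.
\end{theorem}

\begin{theorem}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $Z$ be a function of independent random variables such that changing the $j$th variable changes $Z$ by at most $d_j$. Then $\mathbb P(Z\le\E Z-z)\le\exp\bigl(-2z^2/\sum_jd_j^2\bigr)$ for all $z>0$.
\end{theorem}

\subsection{Below the threshold: proof of Theorem~\ref{thm:below} and Proposition~\ref{prop:sharp}}
We first record what Construction~\ref{con} gives.

\begin{lemma}\label{lem:con}
Let $\Gamma$ have $N$ vertices. Suppose that for every homomorphism $H\to\Gamma$, some set of $q$ vertices meets the images of all but fewer than $\lfloor m/N^q\rfloor$ edges of $H$. Then $\pi^*(H)\ge 2e(\Gamma)/N^2-2q/N$.
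\end{lemma}
\begin{proof}
Every colour class of $\mathbf D(\Gamma,q)$ has asymptotic density at least the stated bound. A rainbow copy of $H$ would project to a homomorphism $H\to\Gamma$. Let $S$ be the corresponding $q$-set. At least $\lfloor m/N^q\rfloor$ colours are copies of $\Gamma_S$, and fewer edges than this can receive one of them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
(a) Put $\eps:=100(\log\log m)^2/\log m$, $N:=\lceil\eps^{-3}\rceil$ and $q:=\lceil3\eps^{-1}\log N\rceil$. Delete each edge of $K_N$ independently with probability $\eps$. The expected number of surviving copies of $K_{q,q}$ is at most $N^{2q}e^{-\eps q^2}\le N^{-q}$. Hence there is a $K_{q,q}$-free graph $\Gamma$ on $N$ vertices with at most $\eps N^2$ non-edges.

Under a homomorphism $H\to\Gamma$, the images $Y_1,Y_2,\dots$ of the parts of $H$ are pairwise disjoint and completely joined. If some $|Y_j|\ge q$, then the other sets have fewer than $q$ vertices in total, and they meet the image of every edge. If all $|Y_j|<q$, then $\sum_j|Y_j|<3q$. Otherwise some union of the $Y_j$ would have size in $[q,2q)$, and together with the remaining ones it would contain $K_{q,q}$. In both cases $3q$ vertices suffice to meet the image of every edge.

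For large $m$ we have $\log N\le3\log\log m$ and $3q\log N\le10\eps^{-1}(\log N)^2\le\log m$, so $N^{3q}\le m$. Lemma~\ref{lem:con} gives $\pi^*(H)\ge1-2\eps-(6q+1)/N\ge1-3\eps$.

\smallskip
(b) The lower bound on $\pi^*$ follows from (a). For the upper bound put $\eps:=10^{-3}(\log\log t)^2/\log t$. By Lemma~\ref{lem:removal}, it is enough to find a rainbow map in any template with $b_i(V,V)\le\eps$ for all $i$. We use dependent random choice (see~\cite{FS}).

Let $q:=\lfloor\log(1/\eps)/(12\eps)\rfloor$ and choose $x_1,\dots,x_q\in V$ independently and uniformly. Let $W$ be the set of $y$ with $b(x_j,y)\le1/2$ for all $j$. By convexity, $\E|W|\ge(1-2\eps)^qn\ge\eps^{1/4}n$. So $|W|\ge\eps^{1/4}n/2$ with probability at least $\eps^{1/4}/2$. Call $j$ \emph{bad} for colour $i$ if $b_i(x_j,V)>\sqrt\eps$, which happens with probability at most $\sqrt\eps$. The probability that some colour has at least $q/4$ bad indices is at most $t^22^q\eps^{q/8}\le t^2\eps^{q/16}\le1/t$. Fix a choice for which $|W|\ge\eps^{1/4}n/2$ and no colour has that many bad indices.

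Map one side of $K_{t,t}$ as evenly as possible to $x_1,\dots,x_q$, and map the other side to independent uniform vertices of $W$. The image of each edge carries at least half of the colours. If $j$ is not bad for $i$, then $b_i(x_j,W)\le2\eps^{1/4}$, so the expected proportion of edges whose images carry $i$ is at least $3/4-o(1)$. By Theorem~\ref{thm:mcd}, this proportion is at least $1/2$ except with probability $e^{-\Omega(t)}$. For some outcome, then, the bipartite incidence graph between the $t^2$ edges and the $t^2$ colours has minimum degree at least $t^2/2$. It has a perfect matching by Hall's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Apply Lemma~\ref{lem:con} with $\Gamma=K_N$ and $N=\lfloor(\log t)^4\rfloor$. The image of the small side of $K_{q,t}$ meets the images of all but at most $\binom{r+1}2$ edges. This is less than $\lfloor m/N^q\rfloor$ because $N^q\le t^{4/5}$. Hence $\pi^*(H)\ge1-(2q+1)/N\ge1-(\log t)^{-3}$.

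(b) Divide the colours into $2r^2$ groups, each of size less than $t^2$. Start with $m$ identical copies of $T_r(n)$ and cut its first part into $2r^2$ nearly equal pieces. Make the $j$th piece a clique in the colours of the $j$th group. Each colour class now has asymptotic density $1-1/r+1/(4r^6)$. In a copy of $H$, each of the other $r-1$ parts of $T_r(n)$ meets at most one part of $H$. So two parts of $H$ lie wholly in the first part. They span a connected graph with $t^2$ edges, which must lie in a single piece and so cannot be rainbow.
\end{proof}

\subsection{Proof strategy for Theorem~\ref{thm:main}}
A natural first attempt is to send the $r+1$ classes of a proper colouring of $H$ to $r+1$ well-connected vertices. This fails because some colours may be absent from all the chosen pairs. We therefore give most classes a large \emph{list} of alternative images. Section~\ref{sec:lists} shows that it is enough for each colour to be reasonably dense between the lists. In effect $O(\log\Delta)$ random samples catch nearly all colours, and the rest are placed on an induced matching. This is the source of~\eqref{eq:hyp}.

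The main difficulty is that almost all edges of $H$ may run between just two classes. Lists may have size only $n/r$, so a colour can avoid the relevant pair of lists at a cost of just $2/r^2$ in density. We define a quantity $\delta$ that bounds what all but a few colours can spend in this way. In Section~\ref{sec:build} we show that the same $\delta$ yields about $\delta r^2$ additional well-connected vertices. These let us split the busy classes of $H$ over more pairs of lists than a colour can afford to avoid (Section~\ref{sec:frames}). It follows that $\delta=O(r^{-3})$ when there is no rainbow map. This gives part (a), together with enough stability to deduce part (b).

We now fix the notation for the rest of the paper. Our constants are
\[
\eta=10^{-7},\quad\kappa=\eta^9,\quad K=\frac8{\kappa\eta},\quad Q=10^5K^2,\quad p=\frac{\eta}{10^4Q},\quad\beta=\frac{p^2}{400},\quad\xi=\frac{\eta\beta}2,\quad\sigma=\frac{\xi}{10^4}.
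\]
The constant $C$ is sufficiently large, $H$ is as in Theorem~\ref{thm:main}, and $n$ is sufficiently large in terms of $H$. Implicit constants in $O(\cdot)$ do not depend on $C$, $H$ or the template, and $o(1)$ denotes a quantity that tends to $0$ uniformly as $C\to\infty$. Set $s:=\sqrt C\log\Delta$. By~\eqref{eq:hyp},
\[
\Delta\ge r\to\infty,\qquad\log\Delta=o(s),\qquad s=o(r),\qquad\Delta\le m/s .
\]

Fix a partition of $V(H)$ into independent sets $X_0,\dots,X_r$, called the \emph{classes} of $H$. If $H$ is colour-critical, with critical edge $u_0v_0$, we take $X_0=\{u_0\}$ and $v_0\in X_1$, with $u_0v_0$ the only edge inside $X_0\cup X_1$. Any two classes span an edge, so $m\ge r^2/2$. Rank the pairs of classes in decreasing order of the number of edges they span, and call the first $\lceil\eta r^2\rceil$ pairs \emph{heavy}. Let $\lambda$ be the number of edges spanned by the last heavy pair, so that
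\[
1\le\lambda\le m/(\eta r^2).
\]
Let $J^*$ consist of exactly $\lambda$ edges from each heavy pair.

A pair of vertices of a template is \emph{weak} if $w<\eta m$, and \emph{thin} if $w<400r\lambda$. As $r\lambda=O(m/r)$, thin pairs are weak. Let $\omega$ be the indicator function of the weak pairs, and note that $\omega\le b/(1-\eta)$. Put
\[
c_i:=b_i(1-\omega),\qquad g_i:=(1-b_i)(1-\omega),\qquad\text{so that}\qquad1-g_i=c_i+\omega\le b_i+\omega .
\]
A template is \emph{admissible} if $b_i(V,V)\le\eps:=1/r+r^{-3}$ for all $i$. Let $\theta$ be the proportion of pairs in $V\times V$ that are thin, and $\theta_i$ the proportion that are thin and carry colour $i$. In an admissible template,
\begin{equation}\label{eq:theta}
\theta\le\omega(V,V)\le2/r\qquad\text{and}\qquad\sum_i\theta_i\le400r\lambda\theta\le800\lambda .
\end{equation}
Finally, let $h:=b(1-b)$ on thin pairs and $h:=0.99b$ on all other pairs, and define
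\[
\delta:=\eps-b(V,V)+h(V,V).
\]
In an admissible template we have $\delta\ge h(V,V)\ge0$.

\subsection{Rainbow maps from lists}\label{sec:lists}
Let $\mathcal P$ be a family of disjoint independent sets of $H$. We call its members \emph{parts} and their vertices \emph{active}. Suppose that each part $X$ has a non-empty list $U_X\subseteq V$. For $v\in X$ write $U(v):=U_X$ and
\[
\rho(v):=\sum_{Y\in\mathcal P,\ v\notin Y}\Bigl(1+\frac{s\,d(Y)}m\Bigr)\,\omega(U(v),U_Y).
\]
If $J$ is a set of edges of $H$ between active vertices, we say that colour $i$ is \emph{dense on} $J$ if $\sum_{uv\in J}g_i(U(u),U(v))\ge|J|/10$.

\begin{lemma}\label{lem:embed}
Let $\phi:V(H)\to V$ be a map and let $J_1,J_2$ be non-empty sets of edges between active vertices. Suppose that the following hold.
\begin{enumerate}
\item[(E1)] If $uv\in E(H)$ and $u$ is active, then $\phi(v)$ forms no weak pair with a vertex of $U(u)\cup\{\phi(u)\}$. The edges that $\phi$ sends to weak pairs can be assigned distinct colours carried by their images.
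\item[(E2)] $\sum_{uv\in E(H)}b(\phi(u),\phi(v))\le\xi m$.
\item[(E3)] $|J_1|\ge m/4$, and no part meets more than $|J_2|/s$ edges of $J_2$.
\item[(E4)] $\sum_{uv\in J}(\rho(u)+\rho(v))\le Q|J|$ for $J=J_1$ and for $J=J_2$.
\item[(E5)] Every colour is dense on $J_2$, and all but at most $\xi|J_2|$ colours are dense on $J_1$.
\end{enumerate}
Then there is a rainbow map that agrees with $\phi$ on inactive vertices and sends each active vertex $v$ into $U(v)\cup\{\phi(v)\}$.
\end{lemma}
\begin{proof}
The \emph{home} of a colour is $J_1$ if it is dense on $J_1$, and $J_2$ otherwise. Throughout the proof $J$ stands for either of these two sets. At most $4|J|$ colours have home $J$.

\smallskip
\noindent\textbf{Step 1: sampling.} Since $\Delta\le m/s$, each part $X$ can be cut into at most $1+s\,d(X)/m$ \emph{blocks} $B$ with $d(B)\le2m/s$. Independently for each block $B\subseteq X$, \emph{select} $B$ with probability $p$ and draw $y_B$ uniformly from $U_X$. Let $B(v)$ be the block containing $v$. Let $U'(v)$ consist of the vertices of $U(v)$ that form no weak pair with $y_B$ for any selected block $B$ outside the part of $v$. Put $\tau(v):=1-|U'(v)|/|U(v)|$, so that $\E\tau(v)\le p\rho(v)$.

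Call $uv\in J$ \emph{spoilt} if $B(u)$ and $B(v)$ are selected and, for some $z\in\{u,v\}$, there is a third selected block $B$ outside the part of $z$ with $y_By_{B(z)}$ weak. This has probability at most $p^3(\rho(u)+\rho(v))$.

For a colour $i$ with home $J$, let $N_i$ count the edges $uv\in J$ for which $B(u)$ and $B(v)$ are selected and $g_i(y_{B(u)},y_{B(v)})=1$. Then $\E N_i\ge p^2|J|/10$. By (E3), each block meets at most $8|J|/s$ edges of $J$, so the squares of these numbers sum to at most $16|J|^2/s$. Call $i$ \emph{unlucky} if $N_i<p^2|J|/20$, and \emph{lucky} otherwise. By Theorem~\ref{thm:mcd}, $i$ is unlucky with probability at most $\exp(-p^4s/3200)\le\Delta^{-10}$.

By Markov's inequality, we can fix an outcome in which each of the following seven quantities is at most $100$ times the bound on its expectation. Thus at most $200pm\le\eta m/4$ edges of $H$ meet selected blocks, and for both choices of $J$:
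\begin{itemize}
\item at most $p^2|J|/100$ edges of $J$ are spoilt;
\item $\sum_{uv\in J}(\tau(u)+\tau(v))\le|J|/100$;
\item at most $|J|\Delta^{-9}$ unlucky colours have home $J$.
\end{itemize}

\noindent\textbf{Step 2: placing the unlucky colours.} Let $i$ be unlucky, with home $J$. We have
\[
\sum_{uv\in J}\bigl(g_i(U(u),U(v))-\tau(u)-\tau(v)\bigr)\ge0.09|J| .
\]
So for at least $0.09|J|$ edges $uv\in J$, the set $U'(u)\times U'(v)$ contains a pair with $g_i=1$. We greedily choose one such edge $e_i$ for each unlucky colour, starting with the colours whose home is $J_2$, so that the $e_i$ are distinct and form an induced matching $M$ in $H$. If $|J_2|<m\Delta^{-4}$, we also require the edges chosen for colours with home $J_1$ to be vertex-disjoint from all edges of $J_2$. Each chosen edge rules out at most $2\Delta^2$ edges, and the extra requirement rules out at most $2m\Delta^{-3}$. Only $o(|J|)$ edges are therefore ruled out when we treat a colour with home $J$, and the choice is possible.

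The matching $M$ meets $o(|J|)$ edges of each $J$. Indeed, it meets at most $4m\Delta^{-8}$ edges of $H$ in all, and if $|J_2|<m\Delta^{-4}$ then it meets at most $2|J_2|\Delta^{-8}$ edges of $J_2$.

Define $\phi'$ as follows. Send the ends of each $e_i=uv$ to a pair in $U'(u)\times U'(v)$ with $g_i=1$. Send any other active vertex $v$ to $y_{B(v)}$ if $B(v)$ is selected and $y_{B(v)}\in U'(v)$. On all remaining vertices let $\phi'=\phi$.

No edge with an active end is sent to a weak pair. If one of its ends falls under the third rule, this follows from (E1). If not, but one end falls under the second rule, it follows from the definition of $U'$. Otherwise the edge is some $e_i$, because $M$ is induced.

\smallskip
\noindent\textbf{Step 3: Hall's condition.} Say that an edge of $H$ \emph{sees} the colours carried by its image under $\phi'$. An edge counted by $N_i$ sees $i$ unless it is spoilt or meets $M$. So a lucky colour with home $J$ is seen by at least $p^2|J|/100$ edges outside $M$.

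We claim that for every set $S$ of at most $\beta m$ colours, at least $|S|$ edges see a colour of $S$. If $S$ contains a lucky colour with home $J_1$, this holds because $p^2|J_1|/100\ge\beta m$. Otherwise $S$ contains at most $\xi|J_2|\le p^2|J_2|/100$ lucky colours. Any one of them is seen by at least that many edges outside $M$, and each unlucky colour has its own edge in $M$. This proves the claim.

Suppose that $\phi'$ is not a rainbow map. By Hall's theorem, some set $F$ of edges sees only $a<|F|$ colours. The other $m-a$ colours are seen by at most $m-|F|<m-a$ edges, so $m-a>\beta m$ by the claim. Thus every edge of $F$ is sent to a pair with $b>\beta$. By (E2) there are at most $\xi m/\beta=\eta m/2$ such edges under $\phi$, and the images of at most $\eta m/4+o(m)$ edges have changed. Hence $a<|F|\le\eta m$, and every edge of $F$ is sent to a weak pair. The edges of $F$ therefore have inactive ends and keep their images under $\phi$. This contradicts the second part of (E1).
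\end{proof}

\subsection{Cores and frames}\label{sec:frames}
We next describe the structure in the template that will supply the map $\phi$ and the lists.

\begin{definition}[Core]
A sequence $x_1,\dots,x_k$ of vertices is a core if:
\begin{enumerate}
\item[(C1)] for each $t$ we have $\sum_{j<t}b(x_j,x_t)\le\sigma r$, and at most $200$ of the pairs $x_jx_t$ with $j<t$ are weak;
\item[(C2)] the weak pairs $x_jx_t$ with $1\le j<t\le k$ can be listed so that the $q$th carries at least $q\lambda$ colours.
\end{enumerate}
\end{definition}
\noindent Every subsequence of a core is a core.

\begin{definition}[Frame]
A frame consists of a core $x_1,\dots,x_k$ with $1\le\ell:=k-r\le\kappa r$, a set $L\subseteq[k]$ of size at most $r/100$ containing both indices of each weak pair $x_jx_t$ with $j\neq t$, and non-empty sets $W_j\subseteq V$ for $j\in[k]\setminus L$, such that:
\begin{enumerate}
\item[(F1)] no vertex of $W_j$ forms a weak pair with any $x_t$, $t\ne j$;
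\item[(F2)] $\sum_{j:\,y\in W_j}1/|W_j|\le Kr/n$ for every $y\in V$;
\item[(F3)] for all but at most $10^5r^2\lambda$ colours $i$, any $\ell$ of the numbers $c_i(W_j,W_t)$, $j<t$, sum to at most $3\ell/4$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
An admissible template that contains a frame has a rainbow map.
\end{lemma}
\begin{proof}
\textbf{Step 1: preparing $H$.} For each class $X$, consider $d(X)$ and the number of heavy pairs containing $X$. For at least a third of the classes, both are at most three times their average. Let $\mathcal R$ consist of $\lfloor(r+1)/12\rfloor$ such classes. Each lies in at most $7\eta r$ heavy pairs. Together they meet at most half of the edges of $H$ and at most half of the heavy pairs. Let $J_2$ be the set of edges of $J^*$ that avoid $\mathcal R$. Then $|J_2|\ge\eta r^2\lambda/2$, and each class meets at most $r\lambda\le|J_2|/s$ edges of $J_2$.

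Orient each edge of $H$ towards its end of larger degree, breaking ties arbitrarily. A vertex of out-degree $q$ has $q$ neighbours of degree at least $q$, so $q\le\sqrt{2m}\le2m/r$. For each pair of classes outside $\mathcal R$, keep the edges between them that point in the more common direction, choosing one direction in case of a tie. The set $J_1$ of kept edges has size at least $m/4$.

For a class $X\notin\mathcal R$, let $z_X|J_1|/\ell$ be the number of edges of $J_1$ directed out of $X$, so that $\sum_Xz_X=\ell$. If $z_X>1$, cut $X$ greedily into at most $\lceil z_X\rceil$ sets, each sending out at most $|J_1|/\ell+2m/r\le1.1|J_1|/\ell$ edges of $J_1$. The number of sets grows by less than $\ell$ in total. Let $\mathcal P$ consist of the resulting sets and the uncut classes outside $\mathcal R$, padded with empty sets so that $\mathcal P$ and $\mathcal R$ have $k$ members between them. Then (E3) holds. All edges of $J_1$ between two given parts point the same way, so
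\begin{equation}\label{eq:spread}
\text{any two parts span at most $1.1|J_1|/\ell$ edges of $J_1$ and at most $\lambda$ edges of $J_2$.}
\end{equation}

\noindent\textbf{Step 2: a random placement.} Go through the indices $t\in L$ in increasing order. Place at $t$ a uniformly random unused class of $\mathcal R$ that forms no heavy pair with a class already placed at an index $j$ with $x_jx_t$ weak. By (C1) there are always at least $|\mathcal R|-r/100-1400\eta r\ge r/20$ choices. Then place the remaining members of $\mathcal R$ and $\mathcal P$ at the remaining indices by a uniformly random bijection. Two given members go to two given indices with probability at most $400/r^2$.

Let $\phi$ send the member placed at $j$ to $x_j$, and if this member is a part, give it the list $W_j$. Parts are placed outside $L$, so (F1) gives the first half of (E1). At most $\lambda$ edges of $H$ are sent to each weak pair. By (C2) they can be coloured greedily, which gives the second half.

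\smallskip
\noindent\textbf{Step 3: the remaining conditions.} By (C1), the sum in (E2) has expectation at most $m\cdot400r^{-2}\cdot2k\sigma r\le10^3\sigma m$. So (E2) fails with probability at most $1/10$.

By (F2), every non-negative function $f$ on $V\times V$ satisfies
\begin{equation}\label{eq:dom}
\sum_{j\ne t}f(W_j,W_t)\le K^2r^2f(V,V),\qquad\text{and hence}\qquad\E f(U_X,U_Y)\le400K^2f(V,V)
\end{equation}
for distinct parts $X,Y$. With~\eqref{eq:theta} this gives $\E\rho(v)\le(k+2s)\cdot800K^2/r\le10^3K^2$. So (E4) fails with probability at most $1/25$.

It remains to check (E5). Since $(1-g_i)(V,V)\le4/r$, statements~\eqref{eq:spread} and~\eqref{eq:dom} give $\sum_{uv\in J_2}(1-g_i)(U(u),U(v))=O(r\lambda)=o(|J_2|)$. Thus every colour is dense on $J_2$.

By~\eqref{eq:dom}, with probability $1-o(1)$ we have $\sum_{uv\in J_1}\omega(U(u),U(v))\le|J_1|/20$. If colour $i$ satisfies the bound in (F3), then~\eqref{eq:spread} gives
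\[
\sum_{uv\in J_1}c_i(U(u),U(v))\le\frac{1.1|J_1|}{\ell}\cdot\frac{3\ell}4=0.825|J_1|,
\]
because the left side is at most $1.1|J_1|/\ell$ times the sum of the $\ell$ largest numbers $c_i(W_j,W_t)$. All these colours are then dense on $J_1$. Each of the $O(r^2\lambda)$ other colours fails to be dense on $J_1$ with probability $O(1/r)$, by~\eqref{eq:dom} and Markov's inequality. The expected number that fail is $O(r\lambda)=o(|J_2|)$. So (E5) holds with probability $1-o(1)$, and Lemma~\ref{lem:embed} applies to some placement.
\end{proof}

To turn a core into a frame, we classify vertices by their weak pairs to the core. The corresponding classification with respect to a clique is standard in stability arguments; see for instance~\cite{KS}. Given $A\subseteq V$, call $x\in A$ \emph{typical} if $b(x,A)\le(1+3\eta)/r$. Call a core \emph{$A$-regular} if it lies in $A$ and the sum of $b(x_j,A)$ over its atypical vertices is at most $250\eta$.

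\begin{lemma}\label{lem:core}
Let $\G$ be admissible. Let $A\subseteq V$ have size at least $\eta n$ and at most $\eta|A|$ atypical vertices. Suppose that there is an $A$-regular core of length $k=r+\ell$, where $1\le\ell\le\kappa r$, and that either
\begin{enumerate}[(i)]
\item $\ell\ge\kappa r/2$, or
\item $|A|\ge0.99n$ and $\ell\ge0.9\delta r^2$.
\end{enumerate}
Then $\G$ has a rainbow map.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frame} it is enough to find a frame. Choose an $A$-regular core of length $k$ with as few weak pairs as possible. It satisfies
\begin{equation}\label{eq:degsum}
\sum_jb(x_j,A)\le(1+\kappa)(1+3\eta)+250\eta\le1+255\eta .
\end{equation}
Let $A'$ be the set of typical $y\in A$ with $\sum_jb(x_j,y)\le\sigma r$. By~\eqref{eq:degsum}, $|A'|\ge(1-2\eta)|A|$. Let $W_0$ be the set of $y\in A'$ that form no weak pair with the core. For $j\in[k]$, let $W_j$ be the set of $y\in A'$ that form a weak pair with $x_j$ and with no other core vertex. If $y\in W_0\cup W_j$, then deleting $x_j$ and appending $y$ gives another $A$-regular core. By minimality,
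\begin{equation}\label{eq:min}
\text{if $W_0\cup W_j\ne\emptyset$, then $x_j$ forms no weak pair with another core vertex.}
\end{equation}

We make one observation for use in the first two cases below. For a core of length $r+1$, conditions (F2) and (F3) hold whenever all the sets of the frame equal a single set $W$ with $|W|\ge\kappa\eta n/4$. Indeed, $(r+1)/|W|\le Kr/n$ and $c_i(W,W)\le\eps n^2/|W|^2=o(1)$.

\smallskip
\noindent\textbf{Case 1: $|W_0|\ge\eta|A|$.} By~\eqref{eq:min} the core has no weak pairs. Its first $r+1$ vertices form a frame with $L=\emptyset$ and $W=W_0$.

\smallskip
Assume from now on that $|W_0|<\eta|A|$. By~\eqref{eq:degsum}, a vertex of $A$ forms on average at most $1+260\eta$ weak pairs with the core. Vertices of $A'$ outside $W_0,\dots,W_k$ form at least two. Therefore
\[
\sum_{j\in[k]}\frac{|W_j|}{|A|}\ge2(1-3\eta)-(1+260\eta)=1-266\eta .
\]
On the other hand, $|W_j|/|A|\le b(x_j,A)/(1-\eta)$. This is at most $(1+5\eta)/r$ if $x_j$ is typical, and it sums to at most $251\eta$ over the atypical $x_j$. Let $L$ be the set of $j\in[k]$ with $|W_j|<0.99|A|/r$. Then
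\[
1-266\eta\le\frac{k(1+5\eta)}r+251\eta-\frac{|L|}{100r},
\]
so $|L|\le52400\eta r\le r/100$. By~\eqref{eq:min}, $L$ contains both indices of each weak pair.

\smallskip
\noindent\textbf{Case 2: (i) holds.} Delete from the core $\ell-1$ vertices whose indices are not in $L$, and let $W$ be the union of their sets $W_j$. These sets are disjoint, so $|W|\ge\kappa|A|/4\ge\kappa\eta n/4$. No vertex of $W$ forms a weak pair with any of the $r+1$ remaining core vertices, and we have a frame.

\smallskip
\noindent\textbf{Case 3: (ii) holds.} Keep the whole core and the sets $W_j$ for $j\in[k]\setminus L$. They are disjoint and have size at least $0.98n/r$, so (F1) and (F2) hold. We have $b-h=0.01b$ on pairs that are not thin, and $b-h\le0.01b+0.99$ on thin pairs. Averaging gives $\eps-\delta\le0.01\eps+0.99\theta$, that is, $\eps-\theta\le\delta/0.99$. Colour $i$ is missing from thin pairs making up a proportion $\theta-\theta_i$ of $V\times V$, and these do not contribute to $c_i$. Hence
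\[
c_i(V,V)\le\eps-\theta+\theta_i\le\delta/0.99+\theta_i .
\]
By~\eqref{eq:theta}, all but at most $10^5r^2\lambda$ colours have $\theta_i\le0.01/r^2$. For these, (ii) gives $c_i(V,V)\le1.14\ell/r^2$, and so
\[
\sum_{j<t}c_i(W_j,W_t)\le\frac{r^2}{2\cdot0.98^2}\,c_i(V,V)\le0.6\ell .
\]
This gives (F3).
\end{proof}

\subsection{Templates with no rainbow map}\label{sec:build}
We now build a core whose length grows with $\delta$.

\begin{proposition}\label{prop:delta}
If an admissible template has no rainbow map, then $\delta<100/(\eta r^3)$. Moreover, there is a set $A$ of size $(1-O(r^{-2}))n$ with $O(r^{-2})n$ atypical vertices.
\end{proposition}
\begin{proof}
\textbf{Step 1: choosing $A$.} Let $\delta_0:=\min(\delta,\kappa/r)$. Let $\gamma\in[0,1]$ be least such that $f:=b-\gamma h$ satisfies $f(V,V)\le\eps-\delta_0$. Since $b(V,V)\le\eps$, minimality gives $\gamma h(V,V)\le\delta_0$. Also,
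\begin{equation}\label{eq:f}
f\ge b/100\ \text{ on all pairs,}\qquad f\ge b^2\ge1-2w/m\ \text{ on thin pairs.}
\end{equation}
Apply Lemma~\ref{lem:clean} to $f$ on $V$ with $\mu=(1+\eta)\eps$, obtaining a set $A$ of size $\alpha n$. Then $f(x,A)\le(1+2\eta)/r$ for all $x\in A$, and $\alpha^2((1+\eta)\eps-f(A,A))\ge\eta\eps+\delta_0$. It follows that $\alpha\ge\eta$ and
\[
\eps-f(A,A)\ge\delta_0+\eta\eps(1-\alpha).
\]
Put $\delta_1:=\min(\eps-f(A,A),\kappa/r)\ge\delta_0$. The last inequality shows that
\begin{equation}\label{eq:d1}
\text{if $\delta_1<\kappa/r$, then $\delta\le\delta_1$ and $1-\alpha\le\delta_1r/\eta$.}
\end{equation}
An atypical vertex $x$ has $\gamma h(x,A)>\eta/r$, whereas $\gamma h(A,A)\le\delta_0/\alpha^2\le\delta_1/\eta^2$. So $A$ has at most $\delta_1r|A|/\eta^3\le\eta|A|$ atypical vertices. All our assertions thus follow if $\delta_1<100/(\eta r^3)$. Suppose, for a contradiction, that $\delta_1\ge100/(\eta r^3)$.

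\smallskip
\noindent\textbf{Step 2: a greedy sequence.} Apply Lemma~\ref{lem:clean} to $f$ on $A$ with $\mu=\eps-0.98\delta_1$. We obtain $B\subseteq A$ with $\eps|B|^2\ge0.02\delta_1|A|^2$. So $|B|\ge0.1\sqrt{\delta_1r}\,|A|$, and
\[
f(x,B)\le\eps':=1/r-0.96\delta_1\qquad\text{for all }x\in B .
\]
The proportion of vertices of $B$ that are atypical (with respect to $A$, as always) is at most $10\sqrt{\delta_1r}/\eta^3\le10\sqrt\kappa/\eta^3\le\eta/2$.

Let $\ell:=\lceil0.9\delta_1r^2\rceil$ and $k:=r+\ell$, so that $1\le\ell\le\kappa r$. We have $\eps'\ge1/(2r)\ge2\lambda/m$ and
\[
(k-1)\eps'\le(1+0.9\delta_1r)(1-0.96\delta_1r)\le1-0.06\delta_1r\le1-2\lambda/m .
\]
Choose $x_1,\dots,x_k\in B$ in turn. Once $x_1,\dots,x_{t-1}$ are chosen, the average of $\sum_{j<t}f(x_j,y)$ over $y\in B$ is at most $(t-1)\eps'$. If $t\le(1-\eta)r$, we can therefore take a typical $x_t$ with
\begin{equation}\label{eq:early}
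\sum_{j<t}f(x_j,x_t)\le\frac{1-\eta}{1-\eta/2}\le1-\frac\eta2 .
\end{equation}
For larger $t$, take any $x_t\in B$ with
\begin{equation}\label{eq:late}
\sum_{j<t}f(x_j,x_t)\le(t-1)\eps'\le1-\frac{2(k-t+1)\lambda}m .
\end{equation}

\noindent\textbf{Step 3: the sequence is an $A$-regular core.} By~\eqref{eq:f} we have $\sum_{j<t}b(x_j,x_t)\le100$ for every $t$, which gives (C1). Thin pairs have $f=1-O(1/r)$. So $x_t$ forms no thin pair with an earlier vertex when~\eqref{eq:early} holds, and at most one when~\eqref{eq:late} holds. In the latter case~\eqref{eq:f} shows that this pair carries at least $(k-t+1)\lambda$ colours. List the thin pairs first, in decreasing order of $t$, and then the other weak pairs. There are at most $200k$ weak pairs, and those that are not thin carry at least $400r\lambda\ge200k\lambda$ colours. This gives (C2).

At most $2\eta r$ core vertices are atypical, and each has $b(x_j,A)\le100f(x_j,A)\le101/r$. So the core is $A$-regular. If $\delta_1=\kappa/r$, then condition (i) of Lemma~\ref{lem:core} holds. Otherwise~\eqref{eq:d1} gives condition (ii). In both cases there is a rainbow map, which is the required contradiction.
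\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
If an admissible template has no rainbow map, then there are disjoint sets $V_1,\dots,V_r$, each of size $(1+o(1))n/r$ and together covering all but $O(r^{-2})n$ vertices, such that $Z:=\bigcup_{j\ne t}V_j\times V_t$ satisfies
\begin{equation}\label{eq:stab}
\sum_{(x,y)\in Z}b(x,y)=O(r^{-3})n^2,\qquad\sum_{(x,y)\in Z}b_i(x,y)\le\bigl(\theta_i+O(r^{-3})\bigr)n^2\quad\text{for all }i.
\end{equation}
\end{lemma}
\begin{proof}
Take $A$ from Proposition~\ref{prop:delta}. Let $T$ be its set of typical vertices, and put $N:=|T|=(1-O(r^{-2}))n$. Let $\Gamma$ be the graph on $T$ formed by the pairs with $b\le\sigma$. A copy of $K_{r+1}$ in $\Gamma$ would be an $A$-regular core satisfying Lemma~\ref{lem:core}(ii), since $\delta r^2=O(1/r)$. So $\Gamma$ is $K_{r+1}$-free.

We have $\mathbf 1[b>\sigma]\le b+b(1-b)/\sigma\le b+2h/\sigma$ and $h(V,V)\le\delta=O(r^{-3})$. Hence at most $N^2/r+O(r^{-3})n^2$ pairs in $T\times T$ are not edges of $\Gamma$. By Theorem~\ref{thm:furedi}, there is a partition $V_1,\dots,V_r$ of $T$ with $O(r^{-3})n^2$ edges of $\Gamma$ inside its sets. If $z$ pairs in $Z$ are not edges of $\Gamma$, then counting non-edges gives
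\[
z+\sum_j\Bigl(|V_j|-\frac Nr\Bigr)^2=z+\sum_j|V_j|^2-\frac{N^2}r=O(r^{-3})n^2 .
\]
This gives the sizes of the $V_j$. It also gives the first bound in~\eqref{eq:stab}, because $b\le2h$ on edges of $\Gamma$.

A pair inside some $V_j$ that is not thin is either an edge of $\Gamma$ or has $h\ge0.99\sigma$. So there are $O(r^{-3})n^2$ such pairs. Colour $i$ is therefore missing from at least $N^2/r-(\theta_i+O(r^{-3}))n^2$ pairs in $\bigcup_jV_j\times V_j$. As it is missing from at most $\eps n^2$ pairs altogether, the second bound follows.
\end{proof}

\subsection{Putting it together: proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part (a)]
The lower bound comes from $m$ identical Tur\'an graphs. For the upper bound, suppose that a template with no rainbow copy of $H$ has $e(G_i)\ge\bigl(1-\frac1r+\frac{101}{\eta r^3}\bigr)\binom n2$ for all $i$. Lemma~\ref{lem:removal}, with $\nu=r^{-4}$ and $Y=\emptyset$, gives a template with no rainbow map in which $b_i(V,V)\le\frac1r-\frac{100}{\eta r^3}$ for all $i$. This template is admissible and has $\delta>100/(\eta r^3)$, contrary to Proposition~\ref{prop:delta}. Finally, $101/(\eta r^3)\le C/\chi^3$ for large $C$.
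\end{proof}

\begin{proof}[Proof of part (b)]
We use the stability method of Simonovits~\cite{Si}. Let $\G$ contain no rainbow copy of $H$, and suppose that $e(G_i)\ge t_r(n)$ for all $i$. Any template obtained from $\G$ by deleting at most $r^{-4}n^2$ edges is admissible. By Lemma~\ref{lem:removal}, one such template has no rainbow map. Apply Lemma~\ref{lem:stab} to it, and fix the resulting sets $V_j$ and numbers $\theta_i$. Then $\sum_i\theta_i\le800\lambda$, and~\eqref{eq:stab} holds with these same $V_j$ and $\theta_i$ in every template obtained from $\G$ by deleting at most $r^{-4}n^2$ edges. In particular it holds in $\G$.

\smallskip
\noindent\textbf{Step 1: an image for the critical edge.} In this step we work in $\G$. Call $x\in V_j$ \emph{good} if $\sum_{t\ne j}\sum_{y\in V_t}b(x,y)\le n/(1000r)$. By~\eqref{eq:stab}, all but $O(r^{-2})n$ vertices of $V$ are good. The set $D:=\{x\in V:b(x,V)>1.01/r\}$ contains no good vertex, so $|D|=O(r^{-2})n$.

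On average over $i$, at most $|D|(1-1.01/r)n$ edges of $G_i$ meet $D$. If $D\ne\emptyset$, this is less than
\[
|D|(1-1/r)(n-|D|)\le t_r(n)-t_r(n-|D|),
\]
and so some $G_i$ has more than $t_r(n-|D|)$ edges inside $V\setminus D$. Consequently, if $G:=\bigcup_iG_i$ is $r$-partite on $V\setminus D$, then $D=\emptyset$ and $G_1=\dots=G_m=G\cong T_r(n)$. We assume that $G$ is not $r$-partite on $V\setminus D$ and derive a contradiction.

Assign to each $x\in V\setminus D$ an index $j$ that maximises $\sum_{y\in V_j}b(x,y)$. Then $b(x,V_t)\le0.51$ for every other index $t$. Some edge $xy$ of $G$ has both ends assigned the same index, say $1$. We claim that there is an edge $xy$ of $G$ with
\begin{equation}\label{eq:xy}
b(x,V_t)+b(y,V_t)\le0.52\qquad\text{for all }t\ge2 .
\end{equation}
If $b(x,V_1)$ and $b(y,V_1)$ are both at least $0.9$, then the edge just found will do, as $x,y\notin D$. Otherwise, say $b(x,V_1)<0.9$. Then $x$ has more than $|V_1|/10$ neighbours in $V_1$ in the graph $G$. One of them is good, and we take it as $y$. This proves the claim.

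Put $T_1:=V_1\setminus\{x,y\}$. For $t\ge2$, let $T_t$ be the set of vertices of $V_t$ that form a weak pair with neither $x$ nor $y$. None of these sets contains $x$ or $y$, and by~\eqref{eq:xy} they all have size at least $0.4n/r$.

\smallskip
\noindent\textbf{Step 2: the lists.} Apply Lemma~\ref{lem:removal} to $\G$ with $\nu=r^{-4}$ and $Y=\{x,y\}$, and work in the resulting template from now on. Pairs meeting $Y$ are unchanged. By~\eqref{eq:stab} we have $\sum_{j\ne t}b(T_j,T_t)=O(1/r)$, so by averaging there are $x_j\in T_j$ with
\[
\sum_{j\ne t}\bigl(b(x_j,x_t)+b(x_j,T_t)\bigr)=O(1/r).
\]
In particular, no pair $x_jx_t$ with $j\ne t$ is weak. Let $W_t$ be the set of vertices of $T_t$ that form no weak pair with any $x_j$, $j\ne t$. Then $|W_t|\ge n/(3r)$. By~\eqref{eq:stab} and admissibility,
\begin{equation}\label{eq:final}
\sum_{j\ne t}\omega(W_j,W_t)=O(1/r),\qquad\sum_{j\ne t}(1-g_i)(W_j,W_t)\le9r^2\min(\theta_i,\eps)+O(1/r).
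\end{equation}

\noindent\textbf{Step 3: the embedding.} Take $X_1\setminus\{v_0\},X_2,\dots,X_r$ as the parts. Place the first at index $1$, and the others at the indices $2,\dots,r$ in uniformly random order. Let $\phi$ send the part at $j$ to $x_j$, and give that part the list $W_j$. Set $\phi(u_0)=x$ and $\phi(v_0)=y$. Let $J_1$ be the set of edges avoiding $u_0$ and $v_0$, and put $J_2:=J^*\cap J_1$. We check the conditions of Lemma~\ref{lem:embed}.

Neither $u_0$ nor $v_0$ has a neighbour in $X_1\setminus\{v_0\}$. So the first half of (E1) holds, and the only edge that $\phi$ can send to a weak pair is $u_0v_0$. Its image $xy$ carries a colour, which gives the second half. The sum in (E2) is at most $2\Delta+O(m/r)=o(m)$. Condition (E3) holds because $|J_1|\ge m-2\Delta$, $|J_2|\ge\eta r^2\lambda-2r\lambda$, and each part meets at most $r\lambda$ edges of $J_2$. By~\eqref{eq:final} we have $\rho(v)=O(s/r)=o(1)$ for all active $v$, which gives (E4).

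For (E5), inequality~\eqref{eq:final} gives $\sum_{uv\in J_2}(1-g_i)(U(u),U(v))=O(r\lambda)=o(|J_2|)$, so every colour is dense on $J_2$. If $\theta_i\le1/(20r^2)$, then $g_i(W_j,W_t)\ge1/2$ for all $j\ne t$, and $i$ is dense on $J_1$. Suppose that $\theta_i>1/(20r^2)$. An edge of $J_1$ is placed at a given ordered pair of indices with probability at most $1/(r-1)$. By~\eqref{eq:final} and Markov's inequality, $i$ fails to be dense on $J_1$ with probability $O(r\theta_i)$. The expected number of colours that fail is thus $O(r\lambda)=o(|J_2|)$, and (E5) holds for some order.

Lemma~\ref{lem:embed} now gives a rainbow map in which only $u_0$ is sent to $x$ and only $v_0$ is sent to $y$. The template chosen in Step 2 has no such map. This contradiction completes the proof.
\end{proof}

\end{document}
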